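# Stronger hardness of approximation for MAX NAE-SAT via Gaussian isoperimetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that MAX NAE-SAT is Unique-Games hard to approximate within 0.8394. The best previous bound was 0.8734. For almost satisfiable instances we lower the hardness bound from 0.8739 to 0.8702, which is within 0.0004 of the threshold conjectured by Brakensiek, Huang, Potechin and Zwick. Both results hold without negated literals.

## 1. Introduction

An instance of MAX NAE-SAT is a weighted collection of clauses. A clause is satisfied if its literals are not all equal. In MAX NAE-$K$-SAT all clause lengths lie in $K$. An instance is *monotone* if it has no negated literals; the monotone problem is also called Max Set Splitting. We normalize the total weight to 1 and write OPT for the largest satisfiable weight.

*UG-hard* means NP-hard assuming the Unique Games Conjecture [Kho02]. A proof of that conjecture has recently been announced [OAI26]; we do not use it.

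**Previous results.** Håstad's work [Hås01] gives NP-hardness of approximation beyond $7/8$. Brakensiek, Huang, Potechin and Zwick [BHPZ21] proved UG-hardness beyond $3(\sqrt{21}-4)/2\approx0.8739$, even for almost satisfiable monotone instances of MAX NAE-$\{3,5\}$-SAT.

The same authors recently proved that MAX SAT is UG-hard to approximate within $0.8734$ [BHPZ26]. This bound transfers to general instances of MAX NAE-SAT by adding one common new variable to every clause. To our knowledge these are the best previous hardness results.

On the algorithmic side, Avidor, Berkovitch and Zwick [ABZ05] gave an algorithm with conjectured ratio $0.8279$. For almost satisfiable instances, [BHPZ21] conjecture from experiments that the optimal ratio is about $0.86981$. Their conjectured ratios for $K=\{3,8\}$ and $K=\{3,5\}$ are about $0.86995$ and $0.87289$.

**Theorem 1.** *The following hold for every $\varepsilon>0$, even for monotone instances.*

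**(a)** *MAX NAE-$\{2,13\}$-SAT, and hence MAX NAE-SAT, is UG-hard to approximate within $0.8394$.*

**(b)** *For MAX NAE-$\{3,8\}$-SAT it is UG-hard to distinguish $\mathrm{OPT}\ge1-\varepsilon$ from $\mathrm{OPT}\le0.8702$.*

**(c)** *For MAX NAE-$\{3,5\}$-SAT it is UG-hard to distinguish $\mathrm{OPT}\ge1-\varepsilon$ from $\mathrm{OPT}\le\frac78-\frac{\sqrt6}{1323}+\varepsilon$.*

*The same bounds hold unconditionally as integrality gaps of the basic SDP.*

| Instances | Previous hardness | This paper | Conjectured algorithm |
|---|---|---|---|
| General | 0.8734 | **0.8394** | 0.8279 |
| Almost satisfiable | 0.8739 | **0.8702** | 0.8698 |
| Almost satisfiable, $K=\{3,5\}$ | 0.8739 | **0.8732** | 0.8728 |

We do not prove matching algorithms. The paper [ABZ05] also gives a MAX SAT algorithm with conjectured ratio $0.8434$. If that ratio is correct, part (a) shows that MAX NAE-SAT is strictly harder to approximate than MAX SAT, assuming the Unique Games Conjecture and $\mathrm P\ne\mathrm{NP}$.

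**Method.** The performance of a rounding function $f$ on our clauses is determined by a smoothed version $g$ of $f$. The proof in [BHPZ21] uses Jensen's inequality $\mathbb Eg^4\ge(\mathbb Eg^2)^2$, which is tight only when $|g|$ is constant. However, $g$ may be assumed odd, and it cannot change quickly. Gaussian isoperimetry therefore forces $|g|$ to be small on a large set.

This observation gives (c). Applied to a mixture of MAX CUT constraints and long clauses, it gives (a). For (b) we use it to control the non-convex part of the objective, and we bound the rest by an explicit one-dimensional dual certificate.

Every numerical step is the evaluation of a displayed closed-form expression or of the integral of an explicit polynomial.

**Notation.** The letters $X,Z$ denote independent standard Gaussians, scalar or vector according to context. Expectations of functions on $\mathbb R^d$ are Gaussian. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $\sigma=2\Phi-1$, so that $\sigma(|X|)$ is uniform on $[0,1]$.

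The operator $U_tf(x)=\mathbb Ef(tx+\sqrt{1-t^2}\,Z)$ is self-adjoint and multiplies the degree-$j$ Hermite part of $f$ by $t^j$. Finally,
$$\Psi_k(u)=\Big(\frac{1+u}2\Big)^k+\Big(\frac{1-u}2\Big)^k=2^{1-k}\sum_j\binom k{2j}u^{2j}.$$
This function is even and convex.

## 2. Reduction to Gaussian inequalities

The *basic SDP* assigns a unit vector $v_i$ to each variable and has one further unit vector $v_0$. It assigns to each clause a distribution on $\pm1$ assignments $z$ to its variables, subject to $\mathbb Ez_i=\langle v_0,v_i\rangle$ and $\mathbb Ez_iz_j=\langle v_i,v_j\rangle$. It maximizes the weighted probability that these local assignments satisfy their clauses.

**Raghavendra's theorem [Rag08].** *Fix a finite set of predicates. Suppose some instance has basic SDP value at least $c$ and $\mathrm{OPT}\le s$. Then for every $\varepsilon>0$ it is UG-hard to distinguish $\mathrm{OPT}\ge c-\varepsilon$ from $\mathrm{OPT}\le s+\varepsilon$ on instances over the same predicates.*

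A *test* of length $k$ is a distribution $\mu$ on $\{\pm1\}^k$ that is invariant under global negation and whose correlation matrix $\Sigma$ has all off-diagonal entries less than 1. Its *completeness* $c(\mu)$ is the probability that the coordinates are not all equal.

Let $X_1,\dots,X_k\in\mathbb R^d$ be jointly Gaussian, with their $d$ coordinate tuples drawn independently from $N(0,\Sigma)$. For measurable $f:\mathbb R^d\to[-1,1]$ define
$$\operatorname{val}_\mu(f)=\mathbb E\Big[1-\prod_i\frac{1+f(X_i)}2-\prod_i\frac{1-f(X_i)}2\Big].$$

The next proposition is standard; compare [RS09] and [BHPZ21, §2.2]. We include a proof.

**Proposition 2.** *Let $\mu_j$ be finitely many tests with lengths in $K$, and let $p_j$ be probability weights. Put $c=\sum_j p_jc(\mu_j)$. Suppose that $\sum_j p_j\operatorname{val}_{\mu_j}(f)\le s$ for all $d$ and $f$.*

*Then for every $\varepsilon>0$ there is a monotone MAX NAE-$K$-SAT instance with SDP value at least $c-\varepsilon$ and $\mathrm{OPT}\le s+\varepsilon$. Moreover, distinguishing $\mathrm{OPT}\ge c-\varepsilon$ from $\mathrm{OPT}\le s+\varepsilon$ on monotone instances is UG-hard.*

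*Proof.* Choose a small $\eta>0$, then a much smaller $\delta>0$, then a large $d$. Partition the unit sphere of $\mathbb R^d$ into finitely many measurable cells of diameter at most $\delta$. The variables are the cells. Pick a point $v_A$ in each cell $A$.

To sample a clause, choose $\mu_j$ with probability $p_j$, sample $X_1,\dots,X_k$, and take the cells $A_i$ containing $X_i/\|X_i\|$. By the law of large numbers, with probability at least $1-\delta$ all the errors $e_{ab}=\langle v_{A_a},v_{A_b}\rangle-\Sigma_{ab}$ satisfy $|e_{ab}|\le3\delta$. Keep only these clauses and renormalize the weights. For small $\delta$, each remaining clause has distinct variables.

An assignment to the cells defines a function $f:\mathbb R^d\to\{\pm1\}$. Hence $\mathrm{OPT}\le s/(1-\delta)$.

For the SDP, use the vectors $\sqrt{1-\eta}\,v_A+\sqrt\eta\,u_A$, where $v_0$ and the $u_A$ are orthonormal vectors in new coordinates. Give a clause sampled from $\mu_j$ the local distribution
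$$(1-\eta)\mu_j(z)+2^{-k}\Big(\eta+(1-\eta)\sum_{a<b}e_{ab}z_az_b\Big).$$
This is nonnegative when $3\delta k^2\le\eta$, and it has the required first and second moments. So the SDP value is at least $(1-\eta)(c-\delta)$. Raghavendra's theorem gives the hardness statement. ∎

We use three kinds of tests. The last two appear in [BHPZ21].

- **$\mathrm{Cut}_\rho$**, for $0<\rho<1$, consists of two unbiased bits with correlation $-\rho$. Its completeness is $(1+\rho)/2$.
- **$S_k$** starts from a uniformly random constant string of length $k$ and flips one uniformly random coordinate. Its completeness is 1, and all correlations equal $1-4/k$.
- **$B$** starts from a uniformly random constant string of length 5 and flips one coordinate, chosen with probabilities $(\frac16,\frac16,\frac16,\frac16,\frac13)$. Its completeness is 1. The first four bits have pairwise correlation $1/3$ and are uncorrelated with the fifth.

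The following lemma adapts the moment formulas and the reduction to odd functions in [BHPZ21].

**Lemma 3.** *Let $f^{\rm o}(x)=(f(x)-f(-x))/2$ and $g_\rho=U_{\sqrt\rho}f^{\rm o}$. Then*
$$\operatorname{val}_{\mathrm{Cut}_\rho}(f)\le\frac{1+\mathbb Eg_\rho^2}2,\qquad \operatorname{val}_{S_3}(f)\le\frac{3+3\mathbb Eg_{1/3}^2}4,$$
$$\operatorname{val}_{S_k}(f)\le1-\mathbb E\Psi_k(g_{1-4/k})\quad(k\ge5),\qquad \operatorname{val}_B(f)\le\frac{15-6\mathbb Eg_{1/3}^2-\mathbb Eg_{1/3}^4}{16}.$$

*Proof.* The first two values equal $(1-\mathbb E[fU_{-\rho}f])/2$ and $(3-3\mathbb E[fU_{-1/3}f])/4$. Dropping the even Hermite degrees gives $\mathbb E[fU_{-\rho}f]\ge-\mathbb Eg_\rho^2$, which proves both bounds.

Gaussian vectors with common correlation $\rho\ge0$ can be written as $\sqrt\rho\,X+\sqrt{1-\rho}\,Z_i$ with independent $Z_i$. Put $h=U_{\sqrt\rho}f$. For $\rho=1-4/k$, conditioning on $X$ gives $\operatorname{val}_{S_k}(f)=1-\mathbb E\Psi_k(h)$. Since $g_\rho(x)$ is the average of $h(x)$ and $-h(-x)$, and $\Psi_k$ is even and convex, we have $\mathbb E\Psi_k(h)\ge\mathbb E\Psi_k(g_\rho)$.

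For $B$, take $\rho=1/3$. Write $h=g+e$, where $g=g_{1/3}$ is odd and $e$ is even, and put $b=\mathbb Ef=\mathbb Ee$. Expanding gives
$$16\operatorname{val}_B(f)=15-6\mathbb Eh^2-\mathbb Eh^4-4b^2-4b\,\mathbb Eh^3=15-6\mathbb Eg^2-\mathbb Eg^4-R,$$
where
$$R=6\mathbb Ee^2+4b^2+6\mathbb E[g^2(e^2+2be)]+\mathbb E[e^2(e^2+4be)].$$
We have $e^2+2be\ge-b^2$, $e^2+4be\ge-4b^2$ and $|g|,|e|\le1$. Hence $R\ge6\mathbb Ee^2-6b^2\ge0$. ∎

From now on we may therefore assume that $f$ is odd.

## 3. The isoperimetric bound

**Lemma 4.** *Let $f:\mathbb R^d\to[-1,1]$ be odd and let $0<\rho<1$. Put $g=U_{\sqrt\rho}f$ and $L=\sqrt{\rho/(1-\rho)}$. Then $|g|$ is stochastically dominated by $\sigma(L|X|)$, where $X\sim N(0,1)$.*

*Proof.* The function $g$ is smooth. Since $f$ is odd, $g$ is odd and $|g|<1$ everywhere. We first show that $h=\sigma^{-1}(g)$ is $L$-Lipschitz, a fact due to Bakry and Ledoux [BL96].

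Fix $x$ and a unit vector $v$, and put
$$F=\tfrac12\big(1+f(\sqrt\rho\,x+\sqrt{1-\rho}\,Z)\big),\qquad Z_v=\langle Z,v\rangle.$$
Then $0\le F\le1$ and $\mathbb EF=\Phi(h(x))$. Differentiating the Gaussian kernel gives
$$\phi(h(x))\,\partial_vh(x)=L\,\mathbb E[FZ_v].$$
The inequality $(F-\mathbf 1_{Z_v>-h(x)})(Z_v+h(x))\le0$ holds pointwise. Taking expectations gives $\mathbb E[FZ_v]\le\phi(h(x))$. Thus $\partial_vh\le L$.

Since $h$ is odd, the set $\{h\le0\}$ has measure at least $1/2$. The Gaussian isoperimetric inequality [Bor75, ST74] implies that the $r$-neighbourhood of any set of measure at least $1/2$ has measure at least $\Phi(r)$. Hence $\Pr[h>y]\le1-\Phi(y/L)$ for $y\ge0$. By oddness, $\Pr[|h|>y]\le\Pr[L|X|>y]$. ∎

The density of $\sigma(L|X|)$ at the point $u=\sigma(y)$, $y\ge0$, is
$$D_L(u)=\frac1L\exp\Big(\big(1-L^{-2}\big)\frac{y^2}2\Big).$$
Suppose $\psi$ is even, is nondecreasing on $[0,t]$, and attains its maximum over $[0,1]$ at $t$. Then $\psi(g)\le\psi(\min(|g|,t))$, and the right side is nondecreasing in $|g|$. Lemma 4 gives
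$$\mathbb E\psi(g)\le\psi(t)-\int_0^t\big(\psi(t)-\psi(u)\big)D_L(u)\,du.\tag{1}$$

To estimate $D_L$ we use the classical inequalities
$$1-e^{-y^2/2}\le\sigma(y)^2\le1-e^{-2y^2/\pi},\tag{2}$$
the second of which is due to Pólya [Pól49]. To see them, note that $\sigma(y)^2$ is the Gaussian measure of the square $[-y,y]^2$. This is at least the measure of the inscribed disc, and at most the measure of the centred disc of the same area.

## 4. Proofs of Theorem 1(c) and 1(a)

### Part (c)

Give $S_3$ weight $5/14$ and $B$ weight $9/14$. The completeness is 1. By Lemma 3, the value of any $f$ is at most $\mathbb E\psi(g_{1/3})$, where
$$\psi(u)=\frac{195+6u^2-9u^4}{224}=\frac78-\frac{(1-3u^2)^2}{224}.$$
Here $L=1/\sqrt2$, so (2) gives $D_L(u)=\sqrt2\,e^{-y^2/2}\ge\sqrt2\,(1-u^2)$. By (1),
$$\mathbb E\psi(g_{1/3})\le\frac78-\frac{\sqrt2}{224}\int_0^{1/\sqrt3}(1-3u^2)^2(1-u^2)\,du=\frac78-\frac{\sqrt6}{1323}.$$
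Proposition 2 completes the proof. ∎

### Part (a)

Put $\rho=9/13$, $t=0.84$ and
$$w=\frac{\Psi_{13}'(t)}t=\frac{13\,(0.92^{12}-0.08^{12})}{1.68}=2.845037\ldots$$
Give $\mathrm{Cut}_\rho$ weight $w$ and $S_{13}$ weight 1. We omit the normalizing factor $1+w$, which cancels in the ratio. The completeness is
$$1+\tfrac{11}{13}w>3.4073.$$

Since $1-4/13=\rho$, Lemma 3 bounds the value of any $f$ by $\mathbb E\psi(g_\rho)$, where
$$\psi(u)=\frac w2(1+u^2)+1-\Psi_{13}(u).$$
The function $\psi'(u)/u=w-\Psi'_{13}(u)/u$ is decreasing for $u>0$ and vanishes at $t$. So (1) applies, with $\psi(t)=3.087994\ldots<3.088$.

Now $L=3/2$. By (2) and the binomial series, whose coefficients here are all positive,
$$D_L(u)\ge\tfrac23(1-u^2)^{-5\pi/36}\ge\tfrac23\big(1+0.436u^2+0.313u^4+0.254u^6+0.218u^8\big).$$

Let $M_j=\int_0^t(\psi(t)-\psi(u))u^j\,du$. Integrating term by term, using
$$4096\,\Psi_{13}(u)=1+78u^2+715u^4+1716u^6+1287u^8+286u^{10}+13u^{12},$$
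gives the following lower bounds.

| $j$ | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| $M_j>$ | 0.32241 | 0.03595 | 0.00900 | 0.00301 | 0.00118 |

Therefore
$$M_0+0.436M_2+0.313M_4+0.254M_6+0.218M_8>0.3419.$$
By (1), the ratio of value to completeness is at most
$$\frac{3.088-\frac23\cdot0.3419}{3.4073}<0.8394.$$
Proposition 2, with $\varepsilon$ small enough, completes the proof. ∎

## 5. Proof of Theorem 1(b)

Give $S_3$ and $S_8$ weights in the ratio $1.728:1$. The completeness is 1.

Let $f$ be odd and put $g=U_{1/\sqrt2}f$. Then $\mathbb Eg_{1/3}^2=\mathbb E[gU_{2/3}g]$. By Lemma 3 the value is at most $(2.296+J)/2.728$, where
$$J=1.296\,\mathbb E[gU_{2/3}g]-\mathbb E\Psi_8(g).$$
Since $(2.296+0.0779)/2.728<0.8702$, by Proposition 2 it suffices to prove
$$J\le0.0779.\tag{3}$$

### Step 1: Hermite expansion

Rotate coordinates so that the degree-one part of $g$ is $a_1x_1$ with $a_1\ge0$. Let $H(x)=x^5-10x^3+15x$ be the fifth Hermite polynomial, so that $\mathbb EH^2=120$. Put $a_5=\mathbb E[gH(x_1)]$.

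The function $g$ has only odd degrees, and its degree-five part has squared norm at least $a_5^2/120$. Hence, with $r=2/3$,
$$\mathbb E[gU_rg]\le r^3\,\mathbb Eg^2+(r-r^3)a_1^2-(r^3-r^5)\frac{a_5^2}{120}.$$
It follows that
$$J\le0.48a_1^2-\tfrac2{1125}a_5^2-\mathbb EV(g),\qquad V(u)=\Psi_8(u)-0.384u^2.$$

Define $\theta=0.96a_1/0.4605\ge0$. Then
$$0.48a_1^2=0.4605\,\theta a_1-\frac{0.4605^2}{1.92}\theta^2.$$
Completing the square gives
$$-\tfrac2{1125}a_5^2\le-0.002\,\theta a_5+0.0005625\,\theta^2.$$
With $q(x)=0.4605x-0.002H(x)$, we obtain
$$J\le\theta\,\mathbb E[g\,q(x_1)]-\mathbb EV(g)-0.10988\,\theta^2.\tag{4}$$

### Step 2: Removing the non-convex part of $V$

We have
$$V'(u)=-0.3305u+2.1875u^3+1.3125u^5+0.0625u^7.$$
This has a unique positive root $u_0=0.37330\ldots$, and $V(u_0)=-0.0040007\ldots$. The function $V$ decreases on $[0,u_0]$, and $V''>0$ on $[u_0,\infty)$. Write
$$V(u)=V(\min(|u|,u_0))+C(u),\qquad C(u)=V(\max(|u|,u_0))-V(u_0).$$

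The first summand is nonincreasing in $|u|$. By Lemma 4 with $L=1$, $|g|$ is stochastically dominated by the uniform distribution on $[0,1]$. Thus
$$\mathbb EV(\min(|g|,u_0))\ge\int_0^{u_0}V(u)\,du+(1-u_0)V(u_0)=-0.001631\ldots>-0.00164.$$

Let $\lambda$ be the odd function given for $x\ge0$ by
$$\lambda(x)=\tfrac{16}{15}\big[(x-0.6)_+-(x-1.5)_+\big],$$
and put $\kappa=q-\lambda$. Note that $|\lambda|\le0.96$. From (4),
$$J\le0.00164-0.10988\,\theta^2+\theta\,\mathbb E[g\,\kappa(x_1)]+\mathbb E\big[\theta\lambda(x_1)g-C(g)\big].\tag{5}$$
The next two steps bound the two expectations in (5).

### Step 3: The linear term

**Lemma 5.** $\mathbb E[g\,\kappa(x_1)]\le0.0148$.

*Proof.* Put $G(z)=\mathbb E\kappa(z+Z/\sqrt2)$ and $Y=X/\sqrt2$. Since $U_{1/\sqrt2}$ is self-adjoint and $|f|\le1$,
$$\mathbb E[g\,\kappa(x_1)]\le\mathbb E|G(Y)|.$$
The function $G$ is odd. Writing $G_-=\max(-G,0)$, we have
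$$\mathbb E|G(Y)|=\mathbb EG(|Y|)+2\,\mathbb EG_-(|Y|).\tag{6}$$

Put $I(z)=e^{-z^2}/\sqrt\pi-z\operatorname{erfc}z$, which equals $2\,\mathbb E(Y-z)_+$. Then
$$G(z)=0.453z+0.01z^3-0.002z^5-\Lambda(z),$$
where
$$\Lambda(z)=\mathbb E\lambda(z+Z/\sqrt2)=\tfrac8{15}\big[I(0.6-z)-I(1.5-z)-I(0.6+z)+I(1.5+z)\big].$$

*The first term of (6).* We have $\mathbb E|Y|=\mathbb E|Y|^3=1/\sqrt\pi$ and $\mathbb E|Y|^5=2/\sqrt\pi$. So the polynomial part of $G$ contributes $0.459/\sqrt\pi<0.258964$.

Since $U_{1/\sqrt2}\operatorname{sign}=\sigma$ and $\sigma(|X|)$ is uniform,
$$\mathbb E\Lambda(|Y|)=\mathbb E[\sigma(X)\lambda(X)]=\frac8{15}\int_{0.6}^{1.5}(1-\sigma(x)^2)\,dx.$$
An antiderivative of the integrand is
$$x(1-\sigma(x)^2)-4\sigma(x)\phi(x)+\tfrac2{\sqrt\pi}\operatorname{erf}x.$$
Its values at $1.5$ and $0.6$ are $1.015348\ldots$ and $0.557275\ldots$. Hence $\mathbb E\Lambda(|Y|)>0.244304$, and
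$$\mathbb EG(|Y|)<0.01466.$$

*The sign of $G$.* The derivative $q'(x)=0.4305+0.06x^2-0.01x^4$ is always less than $16/15$. It is positive on $[0,1.5]$ and changes sign once on $(0,\infty)$. Starting from $\kappa(0)=0$, the function $\kappa$ therefore increases, decreases, increases and decreases. So it has at most three sign changes on $(0,\infty)$, and at most seven on $\mathbb R$.

Convolution with a Gaussian does not increase the number of sign changes of a continuous function of polynomial growth. This is the variation-diminishing property [Kar68, Ch. 5]. Hence the odd function $G$ has at most three sign changes on $(0,\infty)$.

Direct evaluation gives, to the precision shown:

| $z$ | 1.25 | 1.35 | 1.45 |
|---|---|---|---|
| $\Lambda(z)$ | 0.579229 | 0.627608 | 0.673408 |
| $G(z)$ | 0.00045 | −0.00042 | 0.00111 |

Since $|\Lambda|\le0.96$, we also have $G(3)\ge0.183$, and $G(z)\to-\infty$ as $z\to\infty$. This accounts for all three sign changes. Consequently $G\ge0$ on $[0,1.25]\cup[1.45,3]$.

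*The second term of (6).* On $[1.25,1.45]$ the polynomial part of $G$ is concave, so
$$G''(z)\le\frac{16}{15\sqrt\pi}\Big[e^{-(z-1.5)^2}-e^{-(z-0.6)^2}+e^{-(z+0.6)^2}-e^{-(z+1.5)^2}\Big]\le\frac{16}{15\sqrt\pi}<0.61.$$
Comparing $G$ with its piecewise linear interpolant at the three tabulated points gives, on this interval,
$$G\ge-0.00043-0.61\cdot\frac{0.1^2}8>-0.0012.$$
Moreover, $\Pr[1.25\le|Y|\le1.45]=\operatorname{erf}1.45-\operatorname{erf}1.25<0.037$.

For $z\ge3$ we have $G(z)\ge-0.002z^5$, and
$$\mathbb E\big[|Y|^5\mathbf 1_{|Y|\ge3}\big]=101e^{-9}/\sqrt\pi<0.0071.$$

Substituting into (6),
$$\mathbb E|G(Y)|<0.01466+2(0.0012\cdot0.037+0.002\cdot0.0071)<0.0148.\qquad∎$$

### Step 4: The convex term

**Lemma 6.** *For every $\theta\ge0$,*
$$\mathbb E\big[\theta\lambda(x_1)g-C(g)\big]\le0.06852+0.10278\,\theta^2.$$

*Proof.* For $\ell\ge0$, let $C^*(\ell)=\max_{u\ge0}(\ell u-C(u))$. The expectation in the lemma is at most $\mathbb EF(|X|)$, where $F(x)=C^*(\theta\lambda(x))$.

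Let $\tau:[0,\infty)\to[u_0,\infty)$ be the inverse of $V'$. Then $C^*(0)=0$ and $(C^*)'=\tau$. With the derivatives of $V$ evaluated at $\tau(\ell)$,
$$\tau''=-\frac{V'''}{(V'')^3}\le0,\qquad \tau'''=\frac{3(V''')^2-V''V''''}{(V'')^5}\ge0.$$
The second inequality holds because comparing coefficients gives $V''(u)\le uV'''(u)/2$ and $V''''(u)\le5V'''(u)/u$. Since $\lambda$ is affine and increasing on $[0.6,1.5]$, we get $F'''\le0$ and $F''''\ge0$ there.

*A one-sided quadrature rule.* Let $[a,b]\subseteq[0.6,1.5]$ have midpoint $m$. Let $Q$ be the quadratic that agrees with $F$ at $a,m,b$. We claim that
$$\int_a^bF\phi\le\int_a^bQ\phi.\tag{7}$$
Put $N(x)=(x-a)(x-m)(x-b)$. Hermite interpolation at the nodes $a,m,m,b$ gives
$$F(x)=Q(x)+\frac{F'''(\xi)}6N(x)+\frac{F''''(\xi_x)}{24}(x-a)(x-m)^2(x-b),$$
where $\xi,\xi_x\in[a,b]$ and $\xi$ does not depend on $x$. The last term is nonpositive. Also $\int_a^bN\phi\ge0$, because $N$ is antisymmetric about $m$, $N$ is positive on $(a,m)$, and $\phi$ is decreasing. This proves (7).

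Apply (7) on $[0.6,0.9]$ and on $[0.9,1.5]$. Since $F$ vanishes on $[0,0.6]$ and is constant on $[1.5,\infty)$, we obtain
$$\mathbb EF(|X|)\le\sum_{i=1}^4\omega_i\,C^*(\theta\ell_i).\tag{8}$$
Here the $\ell_i$ are the values of $\lambda$ at the nodes $0.75,\ 0.9,\ 1.2,\ 1.5$. The weight $\omega_i$ is the integral of the piecewise quadratic Lagrange basis function of the $i$th node against $2\phi$. The last weight also includes the tail mass $2(1-\Phi(1.5))=0.1336144\ldots$.

Explicitly, put $h=(b-a)/2$ and $n_j=\int_a^b(x-m)^j\,2\phi(x)\,dx$. An interval contributes $n_0-n_2/h^2$ to its midpoint, and $(n_2\pm hn_1)/(2h^2)$ to its right and left endpoints respectively. The moments are elementary expressions in $\Phi$ and $\phi$, with the following rounded values.

| Interval | $n_0$ | $n_1$ | $n_2$ |
|---|---|---|---|
| $[0.6,0.9]$ | 0.18038599 | −0.00101078 | 0.00135112 |
| $[0.9,1.5]$ | 0.23450585 | −0.00827171 | 0.00707019 |

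All four weights are positive. Upper bounds for them appear in the table below.

*Dependence on $\theta$.* Fix $\ell>0$ and put $t=\tau(\ell)$. The function $v\mapsto C(\sqrt v)$ is convex and has derivative $\ell/(2t)$ at $v=t^2$. Combining this with the AM–GM inequality gives, for all $u\ge0$,
$$\theta\ell u-C(u)\le\frac{\ell t}2\theta^2+\frac\ell{2t}u^2-C(u)\le\frac{\ell t}2\theta^2+\frac{\ell t}2-C(t).$$
Since $\ell=V'(t)$, this says that
$$C^*(\theta\ell)\le\frac{\ell t}2\theta^2+P(t),\qquad P(t)=\frac{70t^4+56t^6+3t^8-1}{128}+V(u_0).\tag{9}$$
The right side of (9) increases with $t$. So (9) remains valid for every $t>0$ with $V'(t)\ge\ell$. We use the following values.

| $\ell_i$ | $\omega_i<$ | $t_i$ | $V'(t_i)>$ | $P(t_i)<$ |
|---|---|---|---|---|
| 0.16 | 0.12034 | 0.5059 | 0.16005 | 0.03145 |
| 0.32 | 0.07973 | 0.5790 | 0.32001 | 0.06643 |
| 0.64 | 0.15595 | 0.6756 | 0.64001 | 0.14474 |
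| 0.96 | 0.15911 | 0.7437 | 0.96046 | 0.23170 |

They give $\sum_i\omega_iP(t_i)<0.06852$ and $\frac12\sum_i\omega_i\ell_it_i<0.10278$. The lemma follows from (8) and (9). ∎

### Step 5: Conclusion

Substituting Lemmas 5 and 6 into (5) gives
$$J\le0.07016+0.0148\,\theta-0.0071\,\theta^2\le0.07016+\frac{0.0148^2}{4\cdot0.0071}<0.0779.$$
This proves (3) and completes the proof of Theorem 1. ∎
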